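\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\np}{\mathsf{NP}}
\newcommand{\pspace}{\mathsf{PSPACE}}
\newcommand{\pI}{\mathsf{I}}
\newcommand{\pO}{\mathsf{O}}
\newcommand{\pT}{\mathsf{T}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pJ}{\mathsf{J}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pZ}{\mathsf{Z}}
\newcommand{\Swap}{\mathrm{Swap}}
\newcommand{\Chk}{\mathrm{Check}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\cut}[4]{\fill[white] (#1,#2) rectangle (#3+1,#4+1);}

\begin{document}

\title{Tetris with Random Pieces is $\pspace$-Complete,\\ Even to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{Tetris}, the pieces are drawn at random and the player sees only the next few. The known hardness results concern the offline game, in which the whole sequence is given, and the complexity of the online game has been open since 2002. We prove that it is $\pspace$-complete. In fact, given a gameboard and a number $p$ of pieces, it is $\pspace$-hard to tell whether the player can almost certainly place all $p$ pieces and score $p/8$ tetrises, or will almost certainly lose within $p^{\varepsilon}$ pieces without clearing a row. Hence it is $\pspace$-hard to approximate the optimal expected lifetime within a factor of $p^{1-\varepsilon}$, and the optimal expected number of cleared rows within a factor of $2^{p^{\delta}}$ for some $\delta>0$. The results hold for independent uniform pieces and for the modern 7-bag randomizer, for every lookahead up to $p^{\delta}$, and for both the classical rotation models and the Super Rotation System.
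\end{abstract}

\section{Introduction}

Tetris is a game of decisions under uncertainty. Each piece must be placed before most of its successors are known, and this has made the game a standard benchmark for stochastic control and reinforcement learning \cite{AS19}. The usual evidence that the benchmark is difficult is the theorem of Demaine, Hohenberger, and Liben-Nowell \cite{DHL,BDH} that \emph{offline} Tetris is $\np$-complete. In that version nothing is uncertain, and the hard instances use a piece sequence that would essentially never be dealt.

Those authors studied the offline game as a stand-in for the online one, and they ended by asking about online play with random pieces. The question is repeated in \cite{DH09,ACD}. In this paper we answer it for worst-case initial gameboards: online Tetris is $\pspace$-complete. So it is strictly harder than offline Tetris unless $\np=\pspace$.

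\paragraph{The online game.}
The player is given a partly filled gameboard and a number $p$. Then $p$ tetrominoes arrive one at a time from a \emph{randomizer}. The \emph{uniform} randomizer draws each piece independently from the seven types. The \emph{7-bag} randomizer of modern implementations deals the seven types in a random order, over and over. While placing a piece, the player sees the next $k$ pieces, where $k$ is the \emph{lookahead}. Section~\ref{sec:rules} gives the exact rules.

\paragraph{Our results.}
For every $\varepsilon>0$, we prove that it is $\pspace$-hard to distinguish two kinds of gameboard (Theorem~\ref{thm:main}). On the first kind, a player with no lookahead can place all $p$ pieces and make $p/8$ \emph{tetrises} (clearings of four rows at once). On the second kind, every player with lookahead at most $p^\delta$ loses within $p^\varepsilon$ pieces and never clears a row. Each statement fails with probability at most $2^{-p^\delta}$, where $\delta>0$ is a constant. It follows that the following are $\pspace$-hard to approximate under optimal play:
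\begin{itemize}
\item the expected number of pieces placed, within a factor of $p^{1-\varepsilon}$;
\item the expected number of cleared rows, or of tetrises, within a factor of $2^{p^{\delta}}$;
\item the probability of surviving, or of clearing even one row, within a factor of $2^{p^{\delta}}$.
\end{itemize}
All of these quantities can be computed exactly in polynomial space. The results hold for both randomizers, for the three rotation models of \cite{DHL}, and for the Super Rotation System (SRS). We do not treat the ``hold'' feature, and our gameboards are large in both dimensions.

A reduction has no control over a random sequence, so the whole instance must be carried by the gameboard. Ours makes the player take the part of the prover in the interactive proof for $\pspace$ \cite{LFKN,Shamir,Shen}. The $\pO$ pieces fill a long narrow passage, the \emph{clock}. At certain \emph{gates} in this passage the player may insert an $\pI$, but only if an $\pI$ happens to arrive between two particular $\pO$'s. The gates that the player uses spell out a transcript of the proof, and chance limits which transcripts can be spelled. A \emph{machine} of corridors of width one can be packed with $\pI$'s exactly when the transcript is accepted.

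The main difficulty is that a player who dislikes a piece can put it somewhere else and wait for a better one. We cannot forbid this, because an honest player also needs spare room for the fluctuations of the sequence. Instead we build $M$ copies of the clock and the machine, and give the board just enough room to survive until a \emph{lock} can be opened. The fluctuations grow like $\sqrt M$, while cheating wastes some room in every copy. So a player who opens the lock has played at least one copy with no waste at all.

The machine also yields an offline result: survival with only $\pI$ pieces is $\np$-complete in all of the above rotation models (Theorem~\ref{thm:onlyI}).

\paragraph{Related work: Tetris.}
The offline game remains $\np$-hard with other polyominoes \cite{DDE}, with 8 columns or 4 rows \cite{ACD}, and with any two piece types \cite{MHG24}. The MIT Hardness Group \cite{MHG26} proved hardness for each single piece type other than $\pO$, and Ishibashi, Yoshinaka, and Shinohara \cite{IYS} proved that survival is hard with only $\pO$'s. The proofs in \cite{MHG26} depend on the wall kicks of SRS. That paper also shows hardness for sequences that a 7-bag randomizer \emph{could} produce, but the sequence is chosen by the reduction and is known to the player.

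Work on the online game has concerned what the player can achieve. Some piece sequences force a loss \cite{Brz,Bur}, and Gehnen and Venier \cite{GV} showed that no online player is competitive against an offline one. We know of no earlier hardness result for random pieces.

\paragraph{Related work: other games and puzzles.}
Papadimitriou \cite{Pap} showed that games against nature characterize $\pspace$. Condon, Feigenbaum, Lund, and Shor \cite{CFLS} used interactive proofs and debate systems to show that such games, including a version of Mah-Jongg, are hard to approximate. We follow them in reducing from a proof system. The idea of a lock that guards a large reservoir comes from \cite{DHL}. Hardness of tiling with horizontal and vertical bars goes back to \cite{BNRR}, although our machine must also deliver every bar to its place.

\section{Rules of Online Tetris}
\label{sec:rules}

\paragraph{The gameboard and pieces.}
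We use the rules of \cite[Section 2]{DHL}. The gameboard is a rectangle of \emph{cells} $(x,y)$, each filled or empty, with $y$ increasing upward. A piece enters at the middle of the top rows. The player may slide it, drop it by one row, and rotate it, any number of times, provided that it covers only empty cells. It may be \emph{fixed} when some cell directly below it is filled. Full rows are then removed, and the rows above them move down. The player \emph{loses} when an entering piece overlaps a filled cell.

We write $\pI,\pO,\pT,\pL,\pJ,\pS,\pZ$ for the pieces, so the $\mathsf{Sq},\mathsf{RG},\mathsf{LG},\mathsf{RS},\mathsf{LS}$ of \cite{DHL} are $\pO,\pL,\pJ,\pS,\pZ$. Two sets of cells \emph{touch} if they intersect, or if they contain cells that share an edge or a corner.

\paragraph{Rotating pieces.}
A \emph{staircase} is a stretch of the diagonal band $0\le x+y\le 3$, or of a translate or mirror image of it, with filled cells on both sides. A polynomial-time rotation model is \emph{admissible} if it satisfies four conditions.
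\begin{itemize}
\item[(R1)] A rotation is legal whenever all cells within some constant distance of the piece are empty.
\item[(R2)] The positions of a piece before and after a rotation touch.
\item[(R3)] Rotating an $\pO$ does not move it.
\item[(R4)] An $\pI$ cannot travel through a staircase longer than some constant, whatever pieces were fixed there earlier.
\end{itemize}

\begin{lemma}\label{lem:models}
The instantaneous, continuous, and Tetris rotation models of \cite{DHL} are admissible, and so is SRS.
\end{lemma}

The proof is in Appendix~\ref{app:rot}. From now on, fix an admissible model and one of the two randomizers.

\paragraph{Drawing pieces.}
We regard the randomizer as producing an infinite sequence. The $j$th \emph{window} consists of the pieces strictly between the $j$th and $(j+1)$st $\pO$. It is \emph{lucky} if it contains an $\pI$.

\begin{lemma}\label{lem:windows}
Windows whose indices differ pairwise by at least two are lucky independently, each with probability $1/2$ (uniform) or $3/4$ (7-bag). For windows with indices greater than $j+k$, this remains true conditioned on everything that a player with lookahead $k$ has seen when placing the $j$th $\pO$.
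\end{lemma}
\begin{proof}
For uniform pieces, a window is lucky if an $\pI$ comes before the next $\pO$, and the sequence starts afresh at each $\pO$. For the 7-bag, window $i$ is unlucky exactly when $\pI$ precedes $\pO$ in bag $i$ and follows it in bag $i+1$. Finally, the player has seen no $\pO$ beyond the $(j+k)$th, and no bag beyond the $(j+k)$th.
\end{proof}

\paragraph{The online Tetris problem.}
A \emph{strategy with lookahead $k$} chooses the placement of piece $t$ as a function of pieces $1,\dots,t+k$. It need not be efficiently computable, and randomizing does not help it. As objectives we consider the number of pieces placed, the number of rows cleared, the number of tetrises, and the indicators of surviving and of clearing a row. For each of them, \textsc{Online Tetris} is the following problem.
\begin{description}
\item[Given:] A gameboard, integers $p$ and $k$ in unary, and a rational number $v$.
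\item[Output:] Is there a strategy with lookahead $k$ whose expected objective over $p$ pieces is at least $v$?
\end{description}

\begin{theorem}\label{thm:inpspace}
\textsc{Online Tetris} is in $\pspace$.
\end{theorem}
\begin{proof}
Evaluate the game tree depth first, maximizing over placements and averaging over newly revealed pieces. The legal placements of a piece are found by searching its polynomially many positions. The depth is $O(p+k)$, and all values are multiples of $(7!)^{-(p+k+1)}$.
\end{proof}

\section{The Reduction}
\label{sec:reduction}

We reduce from deciding the truth of a quantified Boolean formula $\Phi$ of length $n$. By padding, we may assume that $n$ exceeds any given constant. Fix $0<\varepsilon\le 1/2$. Constants hidden in $O(\cdot)$ depend only on the rotation model.

\subsection{Transcripts}

\begin{theorem}[Shamir \cite{Shamir}, Shen \cite{Shen}]\label{thm:ip}
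For a formula $\Phi$ of length $n$ and a finite field $F$, there are numbers $R,d=n^{O(1)}$ and a polynomial-time test that \emph{accepts} certain \emph{transcripts} $(g_1,r_1,\dots,g_R,r_R)$. Each \emph{message} $g_i$ is a polynomial over $F$ of degree at most $d$, and each \emph{challenge} $r_i$ is an element of $F$. The test has the following properties.
\begin{enumerate}
\item[(a)] If $\Phi$ is true, then each $g_i$ can be chosen as a function of $r_1,\dots,r_{i-1}$ so that the transcript is always accepted.
\item[(b)] If $\Phi$ is false, then there are sets $\Bad(g_1,r_1,\dots,g_i)\subseteq F$, each of size at most $d$, such that every accepted transcript has $r_i\in\Bad(g_1,r_1,\dots,g_i)$ for some $i$.
\end{enumerate}
\end{theorem}

Part (b) is the usual soundness analysis of the protocol. The set $\Bad$ is empty if $g_i$ is the correct polynomial for round $i$, and otherwise it consists of the points where the two polynomials agree. We need this form of soundness because our challenges will be far from uniform.

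Let $K=n^2$, and let $q$ be the least power of two with $q\ge n^2$. Let $\ell$ be the least number of the form $2\cdot 3^j$ with $\ell\ge K\log_2 q$, and take $F=\mathbb F_2[\xi]/(\xi^{\ell}+\xi^{\ell/2}+1)$, which is a field. We write a transcript as a word over $\{0,\dots,q-1\}$. A message takes $(d+1)\ell$ symbols, whose \emph{parities} are its bits. A challenge takes $K$ symbols, whose binary expansions are concatenated and padded with zeros. Thus distinct strings of $K$ symbols give distinct challenges. Let $G$ be the length of the word.

By the Cook--Levin construction, we can compute a CNF formula $\Psi$ with \emph{input variables} $z_{g,t}$, for $1\le g\le G$ and $0\le t<q$, and some \emph{auxiliary variables}, with the following property. An assignment to the inputs extends to a satisfying assignment exactly when, for each $g$, a single $z_{g,t_g}$ is true, and the word $t_1\cdots t_G$ is an accepted transcript.

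\subsection{Token Programs}

A \emph{token program} acts on registers $0,\dots,N$, each holding a \emph{color} in $\mathbb Z_4$. It is a sequence of instructions of two kinds.
\begin{itemize}
\item $\Swap(i;\alpha,\beta)$, with $\alpha\ne\beta$: if register $i-1$ holds $\alpha$ and register $i$ holds $\beta$, their contents \emph{may} be exchanged. Otherwise nothing happens.
\item $\Chk(i;\alpha)$: the run fails unless register $i$ holds $\alpha$.
\end{itemize}
A run is \emph{successful} if no check fails.

We now write a program for $\Psi$. Register $0$ initially holds color $1$, which we call the \emph{checker}. Next come $G$ \emph{groups} of $q$ \emph{input registers}, one for each $z_{g,t}$, with arbitrary initial colors. Last, each auxiliary variable has a group of two registers, initially holding $0$ and $2$; the first of them is the variable's register. Color $0$ means true and color $2$ means false. Write $\Up(i)$ for the pair $\Swap(i;1,0),\Swap(i;1,2)$. The program has three phases.
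\begin{enumerate}
\item For each auxiliary group $\{i-1,i\}$, do $\Swap(i;0,2)$.
\item For each clause of $\Psi$, do the following.
\begin{enumerate}
\item Run \emph{stages} $i=1,\dots,N$. If $i\ge2$, stage $i$ begins with $\Up(i)$ and then $\Up(i-1)$. It continues with $\Swap(i;1,0)$ if the variable of register $i$ occurs positively in the clause, and with $\Swap(i;1,2)$ if it occurs negatively.
\item Do $\Chk(N;1)$. Then do $\Swap(i;0,1)$ and $\Swap(i;2,1)$ for $i=N,\dots,1$, and finally $\Chk(0;1)$.
\end{enumerate}
\item In each group, do $\Swap(i;2,0)$ for $i$ from its last register down to its second. Then check that register $0$ holds $1$, that the first register of each group holds $0$, and that all other registers hold $2$.
\end{enumerate}

\begin{lemma}\label{lem:program}
The program has a successful run if and only if each input group initially holds one $0$ and otherwise $2$'s, and the positions of the $0$'s spell an accepted transcript.
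\end{lemma}
\begin{proof}
Swaps preserve the multiset of colors. So, by the last checks, a successful run starts with only $0$'s and $2$'s in the input registers. Phase 1 chooses any values for the auxiliary variables. In phase 2 only the checker is exchanged with its neighbors, so the other colors keep their order, and those above the checker are in their own registers.

Consider one clause. We claim that the highest register the checker can occupy after stage $i$ is $i$ if one of registers $1,\dots,i$ satisfies the clause, and $i-1$ otherwise. This is clear for $i=1$. For $i\ge2$, suppose first that the clause is satisfied by an earlier register. Then $\Up(i)$ can take the checker from $i-1$ to $i$. Otherwise the checker starts the stage at $i-2$ or below, so $\Up(i)$ does not apply. Then $\Up(i-1)$ can take it to $i-1$, and it can go on to $i$ exactly when register $i$ satisfies the clause. This proves the claim.

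Thus phase 2 can succeed exactly when $\Psi$ is satisfied. In that case every group holds a single $0$, so phase 3 can succeed too.
\end{proof}

\subsection{The Machine}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=.13cm,y=.13cm]
\fill[gray!55] (0,-10) rectangle (27,36);
\cut{0}{0}{26}{0}\cut{0}{20}{26}{20}
\cut{4}{-8}{4}{8}\cut{4}{12}{4}{28}\cut{5}{4}{5}{15}\cut{5}{24}{5}{35}
\cut{12}{-8}{12}{7}\cut{12}{12}{12}{28}\cut{13}{4}{13}{15}\cut{13}{24}{13}{35}
\cut{20}{-8}{20}{28}\cut{21}{24}{21}{35}
\node at (13,-13) {(a)};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x=.16cm,y=.16cm]
\fill[gray!55] (-12,-2) rectangle (12,35);
\cut{0}{0}{1}{16}\cut{2}{4}{11}{4}\cut{2}{12}{11}{12}
\cut{-10}{15}{-1}{16}\cut{-10}{15}{-9}{26}\cut{-10}{25}{-1}{26}
\cut{0}{24}{1}{34}\cut{2}{28}{11}{28}\cut{-12}{1}{-1}{2}
\fill[black] (0,12) rectangle (4,13);
\foreach \y in {0,2,4,6,8,10,13,15}{\draw (0,\y) rectangle (2,\y+2);}
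\node at (0,-4.5) {(b)};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x=.16cm,y=.16cm]
\fill[gray!55] (-16,-2) rectangle (17,15);
\foreach \y in {5,...,14}{\cut{-\y}{\y}{3-\y}{\y}}
\foreach \y in {2,3,4}{\cut{-\y}{\y}{14}{\y}}
\foreach \x in {2,4,...,14}{\cut{\x}{0}{\x}{1}}
\node at (0,-4.5) {(c)};
\end{tikzpicture}
\caption{Empty cells are white. (a) Two tracks crossed by three chutes, whose links at the lower track are a skip, a push, and a fork. (b) Part of the clock, shortened, with one stamp (black) and the blocks of its shaft. (c) The right lock, shortened.}
\label{fig:parts}
\end{figure}

Next we turn the program into a region to be packed with $\pI$'s; see Figure~\ref{fig:parts}(a). Here and below we list the empty cells, and all other cells are filled. The machine and the clock share a coordinate system of their own.

One \emph{copy} of the machine has $2N+1$ horizontal \emph{tracks}, crossed by $C$ vertical \emph{chutes}. Put $X=24+8C$.
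\begin{description}
\item[Tracks.] Track $j$, for $0\le j\le 2N$, consists of the cells $(x,20j)$ with $x_0\le x<X$. Track $2i$ stands for register $i$. The odd tracks are \emph{scratch} tracks, with initial color $0$. For an input register, $x_0=0$. For any other track, $x_0=8+\alpha$, where $\alpha\in\{0,1,2\}$ is its initial color.
\item[Feeder.] The tracks open into the \emph{feeder}, which occupies the four columns $X\le x\le X+3$.
\item[Chutes.] Chute $c$, for $0\le c<C$, has an abscissa $x_c$ with $16+8c\le x_c\le 19+8c$. Its \emph{residue} $x_c \bmod 4$ is ours to choose. The chute consists of vertical \emph{links} in column $x_c$, of three kinds:
\begin{center}
\begin{tabular}{llll}
link & heights of tracks crossed & rows & length\\ \hline
\emph{skip} & $y$ & $y-8,\dots,y+8$ & 17\\
\emph{push} & $y$ & $y-8,\dots,y+7$ & 16\\
\emph{fork} & $y$ and $y+20$ & $y-8,\dots,y+28$ & 37
\end{tabular}
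\end{center}
Each chute has one push or fork, and has a skip at every other track. If the highest track crossed by a link is at height $y$, then that link is followed by a \emph{joint}, consisting of the 12 cells $(x_c+1,y+4),\dots,(x_c+1,y+15)$.
\end{description}
A joint runs beside the top of one link and the bottom of the next for at least four rows each. So a vertical $\pI$ can descend a chute by slides and drops alone.

The chutes follow the program from left to right. Lists of residues below are cyclic and may be empty, and colors are written as $0,1,2,3$.
\begin{itemize}
\item $\Chk(i;\alpha)$ becomes four pushes on track $2i$, with residues $\alpha,\dots,\alpha+3$.
\item $\Swap(i;\alpha,\beta)$ becomes, in order: $\alpha$ pushes on track $2i-1$, with residues $0,\dots,\alpha-1$; forks on tracks $2i-2$ and $2i-1$, with residues $\alpha,\dots,\beta-1$; forks on tracks $2i-1$ and $2i$, with residues $\beta,\dots,\alpha-1$; and pushes on track $2i-1$, with residues $\alpha,\dots,3$. There are four forks in all.
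\item At the end, if register $i$ was last checked to hold $\alpha$, then track $2i$ gets pushes with residues $\alpha,\dots,3$.
\end{itemize}

\begin{lemma}\label{lem:machine}
\begin{enumerate}
\item[(a)] Suppose that disjoint $\pI$'s cover all links and all track cells with $x\ge4$. Color each input register with the residue of the leftmost abscissa of the $\pI$ that covers its track at $x=4$. Then the program has a successful run from these colors.
\item[(b)] Suppose that the program has a successful run. Then the tracks, links, and joints can be tiled exactly by $\pI$'s, where an input track is taken to start at $x=0$ if its color is $0$, and at $x=2$ if its color is $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
An $\pI$ that meets a link, or a track at $x\ge 2$, lies horizontally along a track or vertically inside a link. Read a track from left to right, and let its current \emph{color} be the residue of the abscissa at which its current run of horizontal $\pI$'s began. Say that the track \emph{advances} at a crossing that is covered by a vertical $\pI$. A run has length divisible by four. So a track can advance only when its color equals the residue of the chute, and its color then increases by one.

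Now consider the lengths of the links modulo four. Horizontal $\pI$'s must cover the crossing of a skip, must not cover the crossing of a push, and must cover exactly one crossing of a fork. So a skip does nothing, a push advances its track, and a fork advances exactly one of its two tracks. Conversely, each of these outcomes leaves the link in parts whose lengths are divisible by four.

The four pushes of $\Chk(i;\alpha)$ are therefore possible exactly when the color is $\alpha$, and they restore it. In $\Swap(i;\alpha,\beta)$, the scratch track has color $\alpha$ when it reaches the forks, whose residues are $\alpha,\dots,\alpha+3$. Once it fails to advance at one of them, its color matches none of the later ones. The push after the forks requires color $\alpha$, so the scratch track advances at all four forks or at none. In the first case the registers are unchanged, and this case is always available. In the second, track $2i-2$ advances from $\alpha$ to $\beta$, and track $2i$ advances from $\beta$ to $\alpha$. This is possible exactly when they have those colors. The remaining pushes return the scratch track to $0$.

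This proves (a). For (b), follow the run. Every track ends with color $0\equiv X \pmod 4$, so its last $\pI$ ends at the wall of the feeder. Each joint takes three $\pI$'s.
\end{proof}

Put $P=20(2N+1)$. The \emph{body} of a copy consists of its links, its joints, its track cells with $x\ge2$, and the $P$ rows $-8\le y\le P-9$ of the feeder. Let
\[
a=\left\lceil \frac{|\text{body}|+2G}{4}\right\rceil .
\]
If the program has any successful run, then Lemma~\ref{lem:machine}(b) shows that no rounding occurs.

\subsection{The Clock}

We stack $M$ copies of the machine, each $P$ rows above the last, so that their chutes and feeders join up. The number $M$ is chosen below. Put $D=a+X+P+n$. The clock, shown in Figure~\ref{fig:parts}(b), runs along the left side of the stack.
\begin{description}
\item[Shafts.] Consider an input group of some copy, with tracks at heights $b,b+40,\dots,b'=b+40(q-1)$. Its \emph{shaft} consists of the cells with $x\in\{0,1\}$ and $b-4\le y\le b'+4$. The two cells where a track crosses the shaft form a \emph{gate}. The gates of a shaft are numbered $0,\dots,q-1$ from below.
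\item[Detours.] Let $b''$ be the height of the lowest gate of the next shaft. The \emph{detour} to that shaft has three parts. Its lower tunnel occupies rows $b'+3$ and $b'+4$, and its upper tunnel occupies rows $b''-3$ and $b''-2$, both for $-2D\le x\le-1$. Its \emph{riser} joins them in columns $-2D$ and $-2D+1$.
\end{description}
A \emph{stamp} is a horizontal $\pI$ that covers $x=0,\dots,3$ in an input track, and so covers a gate. Suppose that each shaft has exactly one stamp. Then the rest of the clock splits into $2\times2$ \emph{blocks}. Each shaft has $20(q-1)+4$ blocks, and if gate $t$ is stamped then $20t+2$ of them lie below it. The \emph{clock order} on blocks and stamps goes up a shaft, left along the lower tunnel, up the riser, right along the upper tunnel, and on to the next shaft.

The cells of a copy are its body, its $G$ shafts, and the detour after each of these shafts. Let $s$ be the number of blocks in a copy. It does not depend on which gates are stamped, and $s\ge\max(D,n^2,G)$. Put
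\[
M=s^8,\qquad \nu=Ms=s^9,\qquad \Delta=s^5,\qquad p=\lceil(8\nu)^{1/\varepsilon}\rceil .
\]
We finish the stack as follows, where $w$ is a large constant.
\begin{itemize}
\item The feeder continues for $M(s-a)$ rows below the lowest body. This part is the \emph{sump}.
\item The \emph{annex} is a room of height $w$, spanning $12\le x\le X+3$, directly above the highest joints. These joints and the feeder open through its floor. An \emph{inlet} of width $1$ and length $8$ rises from the middle of its ceiling.
\item The very last detour has no upper tunnel. Its riser continues up to the level of the top of the inlet.
\end{itemize}
We call the machine and the clock together the \emph{engine}. Apart from $O(s)$ cells, it has room for exactly $\nu$ $\pI$'s and $\nu$ $\pO$'s.

\subsection{The Gameboard}

We now use new coordinates, in which $y=0$ is the \emph{lock row} and $y=w$ is the top row. Let $h$ be a constant large enough for (R4), and let $w$ be large compared with $h$ and with the constant in (R1).
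\begin{description}
\item[Foyer.] The cells with $|x|\le w$ and $1\le y\le w$. We pad the board with filled columns so that pieces enter at the middle of the foyer.
\item[Keyhole and gallery.] The \emph{keyhole} consists of the cells $(x,0)$ for $-2\le x\le1$. The cells $(0,-1)$ and $(1,-1)$ join it to the \emph{gallery}, which occupies rows $-5,\dots,-2$ and runs $O(s)$ columns to the right from $x=0$.
\item[Storage.] Three regions hang from the floor of the gallery, side by side, without touching one another. The \emph{$\pT$-bin} has width $2$ and depth $2\nu+1$. The \emph{dump} has width $2$ and depth $200\Delta$. The engine is attached by its inlet and by its last riser.
\item[Locks.] Put $u=x-w-h$; see Figure~\ref{fig:parts}(c). The right lock begins with the staircase given by $0\le u+y\le3$, $u>-h$, and $y\ge5$, which leaves the right wall of the foyer. It leads to a \emph{hall}, given by $2\le y\le4$ and $-y\le u\le2\nu$. Below the hall are $\nu$ \emph{pits}; pit $i$ consists of the cells with $u=2i$ and $y\in\{0,1\}$. The left lock is the mirror image.
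\item[Reservoir.] The \emph{cellar} occupies columns $-8$ and $-7$ for $4p$ rows, from $y=-1$ down. The \emph{well} occupies column $-5$ from $y=-1$ to the bottom of the board. The board extends $4p$ rows below everything other than the well.
\item[Slot.] One column at the far right, touching nothing else, is empty in all rows $y\ge1$.
\end{description}
No row is full and no row is empty, so this is a legal gameboard. Its size and $p$ are polynomial in $n$, and it can be written down in polynomial time.

Call a piece sequence \emph{balanced} if, for every $t\le8\nu$, each type occurs between $t/7-\Delta$ and $t/7+\Delta$ times among the first $t$ pieces.

\begin{lemma}\label{lem:balanced}
The sequence is balanced with probability at least $1-2^{-2n}$.
\end{lemma}
\begin{proof}
A 7-bag sequence is always balanced. For uniform pieces, Hoeffding's inequality bounds the probability of failure by $112\,\nu\, e^{-\Delta^2/(4\nu)}=112\,s^9e^{-s/4}$, and $s\ge n^2$.
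\end{proof}

\section{Completeness}
\label{sec:completeness}

We first show that the tilings of Lemma~\ref{lem:machine}(b) can be produced by legal moves. By (R1), any piece can be given any orientation in the foyer, and an $\pI$ can be turned again in the annex. We use no other rotations. Every piece has an orientation that is at most two cells wide, and in that orientation it can pass through the keyhole and along the gallery.

\begin{lemma}\label{lem:order}
Suppose that the stamps of a copy are in place and spell an accepted transcript, and that the rest of its body is empty. Suppose also that the feeder is full below this copy, and that the chutes and the feeder are empty above it. Then the player can fill the body with $\pI$'s.
\end{lemma}
\begin{proof}
Lemmas \ref{lem:program} and \ref{lem:machine}(b) give a tiling that includes the stamps. Order the tiles that meet a track from left to right. Order those that meet a chute from the bottom up, taking each link before the joint that follows it. A tile that covers a crossing appears in one order of each kind, and no tile covers two crossings.

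Visit the crossings track by track from the bottom, and from left to right within a track. At each crossing, first place the missing tiles that precede its tile on its track or on its chute, and then place its tile. Afterwards place the remaining tiles of each track and chute in order. In this way every track and every chute is filled in its own order.

A horizontal tile drops down the feeder and slides along its track, which is still empty to its right. It rests on the floor of the track. A vertical tile descends its chute, which is still empty above it. It rests on the preceding tile or on the bottom of its link or joint. Finally, fill this copy's rows of the feeder with horizontal $\pI$'s.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $\Phi$ is true, then there is a strategy with no lookahead that, with probability at least $1-2^{-n}$, places all $p$ pieces and makes at least $p/8$ tetrises.
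\end{theorem}
\begin{proof}
Until the lock row is cleared, the player uses the rules below. A piece for which its rule has no place goes into the dump.

\emph{$\pL$ and $\pJ$.} Turn an $\pL$ upright with its short arm at the top left. It then occupies three consecutive diagonals, so it descends the right staircase by alternate slides and drops. Drop it into the farthest empty pit, where it also fills two cells of row $2$. Each $\pJ$ goes to the left lock in the same way.

\emph{$\pZ$ and $\pS$.} A horizontal $\pZ$ also descends the right staircase. Slide it as far right as possible in rows $3$ and $4$. We place the $j$th $\pZ$ here only when at least $j+1$ pits are filled, so that it is supported and obstructs no later $\pL$. Each $\pS$ goes to the left lock in the same way.

\emph{$\pT$.} Drop upright $\pT$'s into the $\pT$-bin, pointing alternately right and left. The bin holds $\nu$ of them.

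\emph{$\pO$.} Fill the blocks in clock order, through the last shaft. Each block is reached through later cells of the clock, and rests on a floor or on its predecessor.

\emph{$\pI$.} In each copy the player acts as the prover of Theorem~\ref{thm:ip}(a). Call a gate \emph{suitable} if its shaft belongs to a challenge, or if its shaft belongs to a message and its number has the parity that the prover wants. An $\pI$ is used as follows, in order of priority.
\begin{enumerate}
\item If the current shaft has no stamp and is filled exactly up to a suitable gate, stamp that gate. The $\pI$ arrives along the gate's track, which is empty.
\item Otherwise put it in the sump, if there is room.
\item Otherwise use it to fill the lowest unfinished body, by Lemma~\ref{lem:order}, provided that all stamps of that copy are in place.
\end{enumerate}
Once all pits are filled, these rules are overridden and the next $\pI$ goes horizontally into the keyhole. This clears the lock row.

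We check that the rules succeed. No $\pO$ is dumped before the clock is finished, so each gate corresponds to a fixed window, and different gates correspond to windows at least two apart. A shaft gets a stamp if one of its suitable gates has a lucky window. By Lemma~\ref{lem:windows}, every shaft has a lucky gate of each parity, except with probability at most $2MG\cdot2^{-q/2}\le2^{-2n}$. Assume this, and assume that the sequence is balanced. Every completed copy then spells an accepted transcript.

The pits are full after $7(\nu+\Delta)$ pieces, so the lock row is cleared within $7(\nu+4\Delta)\le8\nu$ pieces. Up to that time, each type has occurred at most $\nu+5\Delta$ times, and the counts of any two types differ by at most $2\Delta$. So at most $6\Delta$ pieces of each type other than $\pI$ are dumped.

Now consider a moment when an $\pI$ is dumped, and let $c$ be the number of copies whose stamps are all in place. The sump and $c$ bodies are full, so at least $M(s-a)+ca\ge cs$ $\pI$'s are in the engine. If $c<M$, then at most $(c+1)s$ $\pO$'s have arrived, and hence at most $(c+1)s+2\Delta$ $\pI$'s. If $c=M$, then $\nu$ $\pI$'s are in the engine. In either case at most $6\Delta$ $\pI$'s have been dumped. So the dump receives at most $42\Delta$ pieces. Each raises its height by at most four, so it does not overflow.

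Clearing the lock row opens the reservoir to the foyer. From then on, drop each $\pI$ into the well, where it makes a tetris, and drop every other piece into the cellar. Both are deep enough for $p$ pieces. Since $p\ge64\nu^2$, at least $p/8$ of the pieces numbered $8\nu+1,\dots,p$ are $\pI$'s, except with probability $e^{-\Omega(p)}\le2^{-2n}$. The three probabilities of failure add up to less than $2^{-n}$.
\end{proof}

\section{Soundness}
\label{sec:soundness}

In Sections \ref{sec:count} and \ref{sec:rigid} we consider an arbitrary play of a balanced sequence, and show that it can clear a row only by filling some copy exactly as intended. In Section~\ref{sec:luck} we show that this is very unlikely when $\Phi$ is false.

\subsection{Counting Cells and Pieces}
\label{sec:count}

The \emph{playing area} consists of all initially empty cells outside the reservoir and the slot.

\begin{lemma}\label{lem:access}
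The playing area has $28\nu+O(\Delta)$ cells. Until a row is removed, the following hold.
\begin{enumerate}
\item[(a)] Pieces stay in the playing area, and only the lock row can become full.
\item[(b)] Only $\pI$'s cover the sump, or body cells with $x\ge4$ in the coordinates of the engine.
\item[(c)] The bottom of a pit can be covered only by an $\pL$ or a $\pJ$, and no piece covers two such cells.
\end{enumerate}
\end{lemma}
\begin{proof}
Each lock has $8\nu+O(1)$ cells, the $\pT$-bin has $4\nu+2$, and the engine has $8\nu+O(s)$. The rest has $O(\Delta)$.

By (R2), consecutive positions of a piece touch. The playing area touches neither the reservoir nor the slot, and every row other than the lock row contains a cell of the well or of the slot. This gives (a).

The machine is joined to the rest of the playing area only by the inlet and by the input tracks. Each of these begins with a straight passage of width one and length at least eight, with no branches. A piece other than $\pI$ reaches at most two cells into such a passage from either end, so by (R2) it cannot cross. This gives (b).

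A piece that covers the bottom of a pit also covers the two cells above it, and its fourth cell is attached to the highest of these. So it is an $\pI$, $\pL$, or $\pJ$, and it covers the bottom of no other pit. By (R4), no $\pI$ reaches a hall.
\end{proof}

In particular, at most $7\nu+O(\Delta)<8\nu$ pieces can be placed without clearing a row. Suppose now that a row is cleared. The \emph{final board} is the board at the moment when the lock row becomes full, before it is removed.

\begin{lemma}\label{lem:count}
On the final board, $O(\Delta)$ cells of the playing area are empty. There are at most $\nu+O(\Delta)$ pieces of each type, and only $O(\Delta)$ of the $\pL$'s and $\pJ$'s do not cover the bottom of a pit.
\end{lemma}
\begin{proof}
Let $t$ be the number of pieces on the final board. Since $t\le7\nu+O(\Delta)$, balance gives the bound on each type. The pits use $2\nu$ of the $\pL$'s and $\pJ$'s, which leaves $O(\Delta)$. It also shows that $2(t/7+\Delta)\ge2\nu$. Hence the pieces cover at least $28\nu-28\Delta$ cells.
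\end{proof}

\subsection{Tight, Clean, and Rigid Copies}
\label{sec:rigid}

All definitions here refer to the final board. A copy is \emph{tight} if all its cells are covered and none is covered by an $\pL$ or a $\pJ$. By Lemma~\ref{lem:count}, all but $O(\Delta)$ copies are tight.

\begin{lemma}\label{lem:tight}
In a tight copy, each shaft has exactly one stamp, and the stamps spell an accepted transcript. The body is covered by $\pI$'s, and no piece other than a stamp meets both the body and the clock.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:access}(b), we may apply Lemma~\ref{lem:machine}(a). By Lemma~\ref{lem:program}, the input colors are $0$ and $2$, with one $0$ in each group, and they spell an accepted transcript.

On a track of color $2$, an $\pI$ covers $x=2,\dots,5$, so no piece enters this track from the shaft. On a track of color $0$, an $\pI$ covers $x=4,\dots,7$. The piece that covers $x=3$ must then also cover $x=2$ and $x=1$, with its fourth cell attached at $x=1$. It is not an $\pL$ or a $\pJ$, so it is a stamp.
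\end{proof}

A copy is \emph{clean} if it is tight and no $\pI$ other than a stamp covers any of its clock cells. Copy $c$ is \emph{rigid} if $1<c<M$ and copies $c-1$ and $c$ are both clean.

\begin{lemma}\label{lem:clean}
All but $O(\Delta s)$ copies are rigid.
\end{lemma}
\begin{proof}
In each tight copy, $\pI$'s cover the $4a$ cells of the body and the stamped gates. They also cover all but $O(\Delta)$ cells of the sump. Together this makes at least
\[
4a\,(M-O(\Delta))+4M(s-a)-O(\Delta)\ \ge\ 4\nu-O(\Delta s)
\]
cells. By Lemma~\ref{lem:count}, $\pI$'s cover only $O(\Delta s)$ other cells. So all but $O(\Delta s)$ copies are clean, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:blocks}
Every block of a rigid copy is covered by a single $\pO$.
\end{lemma}
\begin{proof}
Let the copy be $c$. We use induction in clock order, starting just after the last stamp of copy $c-1$. Consider the next block. The pieces that cover it do not enter a body, by Lemma~\ref{lem:tight}, and they do not enter a stamp or one of the blocks already treated. So they can leave the block through at most one of its sides. Let $v$ and $v'$ be the two cells along the opposite side.

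If one piece covers both $v$ and $v'$, it is an $\pO$, an $\pL$, or a $\pJ$. If two different pieces cover them, then each piece starts with three cells in a line and has nothing attached to the first two. So each is an $\pI$, an $\pL$, or a $\pJ$. Since the copies are clean, the block is covered by an $\pO$.
\end{proof}

\begin{lemma}\label{lem:time}
The blocks and stamps of the rigid copies were placed in clock order.
\end{lemma}
\begin{proof}
By (R3), an $\pO$ moves only by slides and drops. It does not fit in a track, so it enters the clock through the last riser. On its way to a block it overlaps every later block and every later stamp. (This includes the lowest block of a shaft, whose top row is level with the bottom row of the adjoining tunnel.) So each block was filled before everything that follows it in clock order. The block directly above a stamp has nothing else to rest on, so it was filled after that stamp.
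\end{proof}

Call a rigid copy \emph{perfect} if its $s$ blocks were filled by $s$ consecutive $\pO$'s of the sequence.

\begin{lemma}\label{lem:perfect}
If a play of a balanced sequence clears a row, then some copy is perfect.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:clean} and \ref{lem:blocks}, the rigid copies contain $\nu-O(\Delta s^2)$ $\pO$'s. So only $O(\Delta s^2)=O(s^7)$ of the $\pO$'s lie elsewhere. By Lemma~\ref{lem:time}, the blocks of different rigid copies were filled during disjoint intervals of time. If a rigid copy is not perfect, then one of the $O(s^7)$ other $\pO$'s arrived during its interval. There are $s^8-O(s^6)$ rigid copies, so this cannot happen to all of them.
\end{proof}

\subsection{The Player Cannot Choose the Challenges}
\label{sec:luck}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Phi$ is false, then every strategy with lookahead at most $n$, with probability at least $1-2^{-n}$, clears no row and loses within $8\nu$ pieces.
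\end{theorem}
\begin{proof}
Fix a strategy, a copy $c$, and a round $i$. Let $B$ be the first block of the detour that precedes the $K$ shafts of challenge $r_i$ in copy $c$. For $1\le g\le K$ and $0\le t<q$, let $m(g,t)$ be the number of blocks that come after $B$ and before gate $t$ of the $g$th of these shafts, when that gate is stamped. This number does not depend on the other stamps. It exceeds $n$, because a detour has more than $D$ blocks, and its values for different $g$ differ by at least two.

Let $E_{c,i}$ be the event that all of the following hold for some $j$.
\begin{enumerate}
\item Before any row is cleared, the $j$th $\pO$ is fixed in $B$.
\item At that moment every earlier shaft of copy $c$ has exactly one stamp, so that these stamps spell a partial transcript $(g_1,r_1,\dots,g_i)$.
\item There is a string $t_1\cdots t_K$ that encodes an element of $\Bad(g_1,r_1,\dots,g_i)$, such that window $j+m(g,t_g)$ is lucky for every $g$.
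\end{enumerate}
Conditions 1 and 2, and the set $\Bad$, are determined by what the player has seen when placing the $j$th $\pO$. Condition 1 holds for at most one $j$, and at most $d$ strings encode elements of $\Bad$. So Lemma~\ref{lem:windows} gives $\Pr[E_{c,i}]\le d\,(3/4)^K$. The probability that any of these events occurs is at most $MRd\,(3/4)^{n^2}\le2^{-2n}$.

Now suppose that the sequence is balanced and a row is cleared. By Lemma~\ref{lem:perfect}, some copy $c$ is perfect, and by Lemma~\ref{lem:tight} it spells an accepted transcript. By Theorem~\ref{thm:ip}(b), there is a round $i$ whose challenge $t_1\cdots t_K$ lies in $\Bad(g_1,r_1,\dots,g_i)$. Let the $j$th $\pO$ be the one in the block $B$ for this round. By Lemma~\ref{lem:time}, all earlier stamps of the copy were in place when it arrived.

Because the copy is perfect, the blocks just below and just above the $g$th stamp of the challenge hold the $\pO$'s numbered $j+m(g,t_g)$ and $j+m(g,t_g)+1$. By Lemma~\ref{lem:time}, the stamp arrived between them. So that window is lucky for every $g$, and $E_{c,i}$ occurs.

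With Lemma~\ref{lem:balanced}, a row is therefore cleared with probability at most $2\cdot2^{-2n}$. If no row is cleared, the player loses within $8\nu$ pieces, by Lemma~\ref{lem:access}.
\end{proof}

\begin{theorem}\label{thm:main}
Fix an admissible rotation model, either randomizer, and $\varepsilon>0$. There is a $\delta>0$ such that, given a gameboard and $p$ in unary, it is $\pspace$-hard to distinguish the following cases.
\begin{description}
\item[Yes:] Some strategy with no lookahead, with probability at least $1-2^{-p^\delta}$, places all $p$ pieces and makes at least $p/8$ tetrises.
\item[No:] Every strategy with lookahead at most $p^\delta$, with probability at least $1-2^{-p^\delta}$, loses within $p^\varepsilon$ pieces without clearing a row.
\end{description}
Consequently, \textsc{Online Tetris} is $\pspace$-complete for each of our objectives, and it remains so for each fixed lookahead.
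\end{theorem}
\begin{proof}
We have $8\nu\le p^\varepsilon$. Since $p$ is polynomial in $n$, we can choose $\delta$ so that $p^\delta\le n$. Apply Theorems \ref{thm:complete}, \ref{thm:sound}, and \ref{thm:inpspace}.
\end{proof}

\section{Inapproximability and Efficient Players}

\begin{theorem}
For every $\varepsilon>0$, it is $\pspace$-hard to approximate the optimal expected number of pieces placed within a factor of $p^{1-\varepsilon}$. For some $\delta>0$, it is $\pspace$-hard to approximate any of the following optima within a factor of $2^{p^\delta}$: the expected number of cleared rows, the expected number of tetrises, the probability of surviving, and the probability of clearing a row.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\varepsilon/2$. The optimal expected number of pieces is at least $p/2$ in the Yes case, and at most $p^{\varepsilon/2}+p\,2^{-p^\delta}$ in the No case. The expected numbers of rows and of tetrises are at least $p/16$ in the Yes case, and at most $4p\,2^{-p^\delta}$ in the No case. The two probabilities are at least $1/2$ in the Yes case, and at most $2^{-p^\delta}$ in the No case. Decreasing $\delta$ absorbs the constant factors.
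\end{proof}

Theorem~\ref{thm:sound} makes no use of the limit of $p$ pieces. So the result on clearing a row also holds for the usual game, which goes on until the player loses.

The gap also rules out efficient players, even poor ones.

\begin{corollary}
Suppose that a randomized polynomial-time player with constant lookahead clears a row with probability at least $1/p^{O(1)}$ on every Yes instance of Theorem~\ref{thm:main}. Then $\mathsf{BPP}=\pspace$.
\end{corollary}
\begin{proof}
Simulate polynomially many games, and answer Yes if a row is ever cleared.
\end{proof}

\section{Restricting the Piece Set}

Demaine, Hohenberger, and Liben-Nowell \cite{DHL} suggested that offline Tetris with only $\pI$'s is solvable in polynomial time. This was refuted for SRS in \cite{MHG26}, using kicks. Our machine needs no kicks, so it also applies to the rotation models for which the suggestion was made.

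\begin{theorem}\label{thm:onlyI}
In every admissible rotation model, it is $\np$-complete to decide whether the player can place $p$ consecutive $\pI$'s on a given gameboard without losing, where $p$ is given in unary.
\end{theorem}
\begin{proof}
Membership in $\np$ is shown in \cite{DHL}. Given a CNF formula, treat all its variables as auxiliary, so that $G=0$. Stack $M$ copies of the resulting machine, with no clock, sump, or inlet. Put the annex at the top of the board, where the pieces enter. Add a slot of full height, so that no row can be cleared.

Let $A$ be the area of a body, and let $A_0$ be the number of empty cells outside the bodies and the slot. The number $A_0$ does not depend on $M$. Take $M=A_0+1$ and $p=\lceil MA/4\rceil$. If the formula is satisfiable, then Lemma~\ref{lem:order} fills all the bodies, using $p$ pieces. Otherwise, by Lemmas \ref{lem:program} and \ref{lem:machine}(a), every body keeps an empty cell. Then at most $MA-M+A_0<4p$ cells can be covered.
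\end{proof}

\section{Conclusion and Future Work}

Our reduction needs a wide, tall gameboard that is filled up to its top row outside the foyer. The question in \cite{DHL} also mentioned a random initial gameboard, about which we prove nothing.
\begin{itemize}
\item Is online Tetris hard with a constant number of columns, as the offline game is \cite{ACD}? Is it hard when several top rows are empty, or when the gameboard is random?
\end{itemize}
Some changes to the rules defeat the construction. A player who can hold a piece can carry an $\pI$ to any gate, and our tunnels require long slides between drops.
\begin{itemize}
\item Does $\pspace$-hardness survive the hold feature, or a bound on the number of moves between drops?
\end{itemize}
Finally, we have relied on a balanced supply of pieces, and our upper bound relies on a limit to their number.
\begin{itemize}
\item What is the complexity when an adversary chooses each piece online?
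\item What is the complexity of the optimal expected score when the game continues until a loss? Could it be $\mathsf{EXPTIME}$-hard?
\end{itemize}

\appendix
\section{Admissibility of the Rotation Models}
\label{app:rot}

We prove Lemma~\ref{lem:models}. Conditions (R1) and (R3) are immediate in all four models. For (R4), note that an $\pI$ inside a staircase occupies all four of its diagonals. So it is a full row or a full column of the staircase, and it can neither slide nor drop.

\subsection{Models Without Kicks}

In the instantaneous and continuous models, a piece other than $\pO$ turns about one of its own cells. In the Tetris model it turns inside a fixed square box. One of its two positions joins the left and right sides of the box, and the other joins the top and bottom, so they share a cell. This gives (R2). In all three models, rotations alone keep a piece within a bounded distance of where it started. This gives (R4).

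\subsection{The Super Rotation System}

We use the kick tables as given in \cite{MHG24,MHG26}. A piece has horizontal states $0$ and $2$, and vertical states $\mathrm R$ and $\mathrm L$. A rotation tries the offset $(0,0)$ and then four others, and uses the first one that fits. The reverse rotation tries the negatives of the same offsets.

\paragraph{Condition (R2).}
Consider a piece other than $\pI$ and $\pO$. Its center is one of its cells. A rotation into state $\mathrm R$ tries the offsets $(-1,0),(-1,1),(0,-2),(-1,-2)$. With the first two, the old and new centers touch. In state $\mathrm R$ the piece has a cell at $(0,1)$ or $(1,1)$ relative to its center. With the last two offsets, this cell touches the old center. State $\mathrm L$ is symmetric.

An $\pI$ lies in a $4\times4$ box, whose rows and columns we number $0,\dots,3$ from the bottom left. In states $0,\mathrm R,2,\mathrm L$ it occupies row $2$, column $2$, row $1$, and column $1$, respectively. The offsets of the box are
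\[
\begin{array}{ll}
0\to\mathrm R \text{ and } \mathrm L\to2: & (-2,0),\ (1,0),\ (-2,-1),\ (1,2);\\
0\to\mathrm L \text{ and } \mathrm R\to2: & (-1,0),\ (2,0),\ (-1,2),\ (2,-1).
\end{array}
\]
In every case the old and new positions share a cell.

\paragraph{Condition (R4).}
First suppose that the band $0\le x+y\le3$ is empty near the $\pI$. The rotations $0\leftrightarrow\mathrm R$ and $2\leftrightarrow\mathrm L$ succeed with offset $(0,0)$. For $0\to\mathrm L$ and $\mathrm R\to2$, the first offset that fits is $(-1,2)$, and for their reverses it is $(1,-2)$. So the box has one position for states $0$ and $\mathrm R$ and another for states $2$ and $\mathrm L$, and the piece makes no progress.

In the mirror image of the band, $0\leftrightarrow\mathrm L$ and $\mathrm R\leftrightarrow2$ succeed with offset $(0,0)$. The rotations $0\to\mathrm R$ and $\mathrm L\to2$ use $(-2,-1)$, and their reverses use $(2,1)$. Again the box takes only two positions.

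Now allow earlier pieces, and suppose that an $\pI$ travels through a long staircase. Away from the ends, its positions are alternately full rows and full columns, and each meets the next. An earlier piece in the middle part of the staircase avoids all these positions. So it lies strictly between two of the rows that are joined by one of the columns. Such rows are at most three apart, and the column divides the cells between them into parts of at most three cells each. No tetromino fits there. Hence the middle part of the staircase is empty, and we have just seen that the $\pI$ cannot cross it. \qed

\end{document}
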